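\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\Loc{\mathbf{Loc}}
\newcommand\Conv{\mathbf{Conv}}
\newcommand\Kent{\mathbf{Kent}_0}
\newcommand\GConv{\mathbf{GConv}}
\newcommand\cate{\mathbf{E}}
\newcommand\Op{\mathcal{O}}
\newcommand\Th{\mathcal{T}}
\newcommand\Tev{\mathcal{T}_{\mathrm{ev}}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\pow{\mathbb{P}}
\newcommand\nat{\mathbb{N}}
\newcommand\Sierp{\mathbb{S}}
\newcommand\id{\mathrm{id}}
\newcommand\sem[1]{[\![#1]\!]}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Fin}{Fin}
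\DeclareMathOperator{\Col}{Col}

\begin{document}

\title{Function Spaces without Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological spaces sit inside the Cartesian closed category of convergence spaces. We determine how much of this survives when spaces are replaced by locales. We build a locally small, complete, cocomplete and locally Cartesian closed category of pointfree convergence spaces, in which locales are reflective and $T_0$ Kent convergence spaces are coreflective. No such category can be a quasitopos: there is no faithful product-preserving functor from locales to a regular-wellpowered Cartesian closed category with equalizers. Finally, locales are dense in some Cartesian closed category if and only if a certain truth predicate exists, and then they are dense in a category of pointfree convergence spaces. For definable categories, this fails if $V=L$, and holds if there is a proper class of Woodin cardinals. Granted the consistency of those cardinals, the existence of a dense Cartesian closed extension of the category of locales is therefore independent of ZFC.
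\end{abstract}

\maketitle

\section{Introduction}

Goubault-Larrecq and Mynard \cite{GM} showed that convergence makes sense without points, by embedding the category $\Conv$ of convergence spaces coreflectively in the opposite of a category of coframes with a limit operator. (See \cite{Myn,AM} for later developments.) One of the main reasons for using convergence spaces, however, is that they repair the category of topological spaces. They contain it reflectively, they have function spaces, and they even form a quasitopos. The category $\Loc$ of locales needs the same repair, since only the locally compact locales are exponentiable \cite{Hyl81}. Is there a category of pointfree convergence spaces that provides it? Our answer has three parts.

First, there is no such quasitopos. We prove in Section~\ref{sec:obstruction} that a faithful product-preserving functor from $\Loc$ to a Cartesian closed category with equalizers always sends the Cantor locale to an object with a proper class of regular subobjects (Theorem~\ref{thm:obstruction}). This excludes all locally small quasitoposes. It also excludes every category that is topological over the opposite of the category of coframes, as those of \cite{GM} are.

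Second, all the other axioms of a quasitopos can be met. The idea is to apply the limit operator to \emph{generic} filters, in the sense of forcing, and not only to existing ones. We set up a language for that in Section~\ref{sec:generic}, and obtain a locally small category $\GConv$ in Section~\ref{sec:gconv}, together with the following adjunctions.
\begin{equation}\label{eq:adj}
\xymatrix@C=60pt{
\Kent \ar@<1ex>[r]^{\pow}\ar@{}[r]|{\perp} &
\GConv \ar@<1ex>[l]^{\pt}\ar@<1ex>[r]^{\Lambda}\ar@{}[r]|{\perp} &
\Loc \ar@<1ex>[l]^{J}
}
\end{equation}
Here $\Kent$ consists of the $T_0$ Kent convergence spaces, and includes all $T_0$ limit spaces. The functors $\pow$ and $J$ are fully faithful, and the composite adjunction extends Stone duality. In Section~\ref{sec:closed} we show that $\GConv$ is complete, cocomplete and locally Cartesian closed (Theorem~\ref{thm:zfc}).

Third, one would like each new object to be determined by the locales that map into it, that is, one would like $\Loc$ to be \emph{dense}. This turns out to be a question of set theory. In Sections~\ref{sec:density} and~\ref{sec:truth} we prove that $\Loc$ is dense in \emph{some} Cartesian closed category if and only if it is dense in a version of $\GConv$, if and only if a certain truth predicate exists (Theorem~\ref{thm:equiv}). We draw the consequences in Section~\ref{sec:indep}. These statements imply the consistency of ZFC. They fail for definable categories if $V=L$. They hold if there is a proper class of Woodin cardinals, and they hold for the locales of a Grothendieck universe (Theorem~\ref{thm:indep}).

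The closest earlier work is Heckmann's Cartesian closed category of equilocales \cite{Hec06}, which contains $\Loc$ reflectively. An equilocale carries a family of equivalence relations indexed by all locales, and is therefore a proper class. The same is true of the presheaves on $\Loc$ used in \cite{VT}. Our objects are sets. Another line of work looks for convenient \emph{sub}categories of $\Loc$ \cite{Esc,GST}. The constructions of Sections~\ref{sec:gconv} and~\ref{sec:closed} adapt those of Scott's equilogical spaces \cite{BBS}, and the known relations between these and filter spaces \cite{Hyl79,Hec98}. Reading spaces in forcing extensions is a familiar device, see \cite{Zap}. The definable sets that we use continue, into the projective hierarchy, the Borel and analytic sets in locales of Chen \cite{Chen}.

We work in G\"odel--Bernays class theory with the Axiom of Choice for sets. This is conservative over ZFC, and the reader may take the classes to be those definable with parameters. A category has a class of objects and a class of morphisms, so each object and each morphism is a set. We refer to \cite{PP} for locales and to \cite{Jech} for forcing.

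\section{An Obstruction}\label{sec:obstruction}

We write $\Op X$ for the frame of a locale $X$, and call $X$ \emph{trivial} if $\bot=\top$ in $\Op X$. Sets are regarded as discrete locales. The Sierpi\'nski locale is $\Sierp$, and $2^I$ is the Cantor cube, with its complemented opens $[i]$, $i\in I$.

Sets of the universe $V$ are called \emph{ground} sets, as opposed to those of a forcing extension. In such an extension, a \emph{generic point} of $X$ is a filter $p$ on $\Op X$ that meets every ground set $A\subseteq\Op X$ such that $\bigvee A\in p$. Colimits of frames are given by generators and relations, so the generic points of a limit of locales are the compatible families of generic points. The trivial locale has none. In the other direction, we have the usual argument of Rasiowa and Sikorski.

\begin{lem}\label{lem:RS}
Assume that the ground powerset of $\Op X$ has been made countable. Let $Q\subseteq\Op X$ be such that, whenever $w\in Q$ and $w\leq\bigvee A$ with $A$ ground, $w\wedge a\in Q$ for some $a\in A$. Then every $u\in Q$ lies in a generic point generated by a decreasing sequence in $Q$. In particular, if $u\not\leq v$, some generic point contains $u$ and not $v$.
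\end{lem}
\begin{proof}
Enumerate $\Op X$, and list its ground subsets as $A_0,A_1,\ldots$, each infinitely often. Let $w_0=u$. If $w_n\leq\bigvee A_n$, let $w_{n+1}=w_n\wedge a$ for the first $a\in A_n$ that puts this element in $Q$. Otherwise let $w_{n+1}=w_n$. The filter generated by the $w_n$ is a generic point. For the last claim, take $Q=\{w\mid w\not\leq v\}$.
\end{proof}

Hence a locale is non-trivial if and only if it has a generic point in all extensions that collapse a large enough cardinal. In particular, products of non-trivial locales are non-trivial. For a non-empty set $K$, let $\Sigma_K$ be the locale of surjections $e\colon\nat\to K$, namely the sublocale of $K^\nat$ given by the relations $\bigvee_n[e(n)=k]=\top$, $k\in K$ \cite[C1.2.8--9]{Eleph}. It is non-trivial.

\begin{thm}\label{thm:obstruction}
Let $\cate$ be a Cartesian closed category with equalizers, and let $U\colon\Loc\to\cate$ be a faithful functor that preserves binary products. Then $U(2^\nat)$ has a proper class of pairwise non-isomorphic regular subobjects.
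\end{thm}
\begin{proof}
We use $X:=2^{\nat\times\nat}$. For each ordinal $\alpha>0$, let $o_\alpha\colon\Sigma_\alpha\to X$ send $e$ to $\{(m,n)\mid e(m)<e(n)\}$. A generic point of the pullback of $o_\alpha$ and $o_\beta$ yields an order isomorphism between $\alpha$ and $\beta$. That pullback is therefore trivial if $\alpha\neq\beta$. It is non-trivial if $\alpha=\beta$, since $\Sigma_\alpha$ maps into it.

The diagonal of $X$ is closed. Let $\chi\colon X\times\Sigma_\alpha\to\Sierp$ classify the inverse image of its complement under $\id\times o_\alpha$, and let $\top$ classify the whole of $X\times\Sigma_\alpha$. Transposing $U\chi$ and $U\top$, we obtain two morphisms from $UX$ to $(U\Sierp)^{U\Sigma_\alpha}$. Let $R_\alpha$ be their equalizer. Since $U$ is faithful, $Uo_\beta$ factors through $R_\alpha$ if and only if $\chi\circ(o_\beta\times\id)$ is constantly true. That says that the pullback of $o_\beta$ and $o_\alpha$ is trivial, namely that $\beta\neq\alpha$. Hence the subobject $R_\alpha$ determines $\alpha$.
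\end{proof}

\begin{cor}\label{cor:obstruction}
There is no faithful functor preserving binary products from $\Loc$ to a locally small quasitopos, such as $\mathbf{Set}$ or $\Conv$. There is none either to a Cartesian closed category that is topological over the opposite of the category of lattices, of frames, or of coframes.
\end{cor}
\begin{proof}
In a quasitopos, regular subobjects are classified by a hom-set. In a topological category, regular monomorphisms are the initial lifts of those of the base \cite[Proposition~21.13]{AHS}, and here these correspond to congruences.
\end{proof}

\section{Generic Subsets}\label{sec:generic}

The proof above shows that function spaces let us quantify over generic points. We now introduce a language for doing so.

For each non-empty set $K$, we have variables ranging over $K$, constants for its elements, and variables ranging over the \emph{generic subsets} of $K$. (Empty index sets can be padded with a dummy element.) The atomic formulae are $k\in x$, and $R(k_1,\ldots,k_n)$ for every ground relation $R$. Formulae are built with $\neg$, $\bigwedge$ and $\forall$, the other connectives being abbreviations, and have finitely many free variables. Equality of generic subsets is defined by extensionality. In the \emph{finitary} language conjunctions are finite; in the \emph{infinitary} language they are indexed by arbitrary sets. Generic functions between ground sets, and families $(y_k)_{k\in K}$ of generic subsets, are coded as generic subsets of products.

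\begin{defn}[Collapse theory]\label{def:theory}
A finitary (resp., infinitary) \emph{collapse theory} is a class $\Th$ of sentences of the corresponding language with the following properties, where a formula is called \emph{valid} if its universal closure is in $\Th$.
\begin{enumerate}
\item[(T1)] $\Th$ is consistent and closed under the rules of classical logic, including introduction and elimination of $\bigwedge$.
\item[(T2)] For constants $k_i$, the true one among $R(k_1,\ldots,k_n)$ and its negation is valid. If $\varphi(k)$ is valid for every $k\in K$, then $\forall k\,\varphi(k)$ is valid.
\item[(T3)] All instances of comprehension and choice are valid:
\[
\exists x\,\forall k\,(k\in x\Leftrightarrow\varphi(k)),\qquad
\forall k\,\exists x\,\varphi(k,x)\Rightarrow\exists (y_k)_{k\in K}\,\forall k\,\varphi(k,y_k).
\]
\item[(T4)] For every non-empty set $K$, it is valid that there is a generic surjection from $\nat$ onto $K$.
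\end{enumerate}
\end{defn}

By (T1) and (T2), a first-order statement about ground sets and relations is valid if and only if it is true, and induction along a ground well-founded relation is available for all formulae. We may therefore argue inside $\Th$ as in second-order arithmetic with countable choice, treating all ground sets as countable. Whenever we assert something about generic objects, we mean that it is valid. For instance, being a generic point of a locale $X$ is a finitary property of a generic subset of $\Op X$, and Lemma~\ref{lem:RS} holds inside $\Th$, with the same proof.

A sentence has a truth value in each forcing extension, where generic subsets are read as the subsets that exist in that extension. Let $\Tev$ be the class of infinitary sentences that are forced by the collapse $\Col(\omega,\mu)$ for all large enough cardinals $\mu$.

\begin{prop}\label{prop:ev}
$\Tev$ is an infinitary collapse theory, and is definable in ZFC.
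\end{prop}
\begin{proof}
A sentence mentions only a set of sorts, so its truth in an extension is truth in a set-sized structure. This is expressed by a single formula of set theory, to which the forcing theorem applies. The rules of (T1) and (T2) are sound in every extension. Each instance has a set of premises, so the thresholds on $\mu$ for those premises have a common bound. Finally, (T3) holds in every extension, and (T4) holds once $\mu\geq|K|$.
\end{proof}

\section{Generic Convergence Spaces}\label{sec:gconv}

In this section and the next, we fix a collapse theory $\Th$ of either kind.

\subsection{The definition}

We begin with points. Recall that a convergence space is a set $X$ with a relation $\F\to x$ between filters of subsets and points, monotonic in $\F$, and such that the principal ultrafilter $\dot x$ converges to $x$. It is a \emph{Kent} space if $\F\to x$ implies $\F\cap\dot x\to x$. It is $T_0$ if $\dot x\cap\dot y$ converges to both $x$ and $y$ only when $x=y$. Let $\Kent$ be the full subcategory of $T_0$ Kent spaces.

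In such a space it is enough to know which filters $\F\subseteq\dot x$ converge to $x$, and such a filter determines $x$. The convergence is thus a partial map $\F\mapsto\dot x$ on subsets of the powerset of $X$. This map is inflationary, and constant between $\F$ and $\dot x$. Neither property mentions the elements of $X$. We keep both, and let $\F$ be generic.

\begin{defn}[Generic convergence space]
A \emph{generic convergence space} $A$ is a ground set $I$ together with a formula that defines a partial map $\lim$ from generic subsets of $I$ to generic subsets of $I$, such that the following is valid:
\begin{equation}\label{eq:conv}
\text{if }\lim F=x,\text{ then }F\subseteq x,\text{ and }\lim G=x\text{ whenever }F\subseteq G\subseteq x.
\end{equation}
We write $F\to x$ for $\lim F=x$. The values of $\lim$ are the \emph{generic points} of $A$.
\end{defn}

Note that $x\to x$ for every generic point $x$. Let $\Fin(I)$ be the ground set of finite subsets of $I$. Every $c\subseteq\Fin(I)\times I'$ acts on generic subsets of $I$ by
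\[
c(F):=\{j\in I'\mid (s,j)\in c\text{ for some }s\subseteq F\}.
\]
We call $c$ an \emph{operator} if it is ground. As in Scott's graph model, operators contain the identities and are closed under composition.

\begin{defn}[Morphism]
Let $A$ and $B$ be generic convergence spaces on $I$ and $I'$. We say that $c\subseteq\Fin(I)\times I'$ \emph{tracks} a map $f$ between their generic points if $F\to x$ implies $c(F)\to f(x)$. A \emph{morphism} $f\colon A\to B$ is given by an operator that validly tracks such a map, two operators being identified if it is valid that they track the same one. This defines a category $\GConv_\Th$, or $\GConv$ for short.
\end{defn}

No quantification over maps is hidden here: $c$ tracks a map if and only if $c(F)$ and $c(G)$ have a common limit whenever $F$ and $G$ do. There is only a set of operators, so $\GConv$ is locally small. We shall often use the following consequence of $x\to x$:
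\begin{equation}\label{eq:below}
\text{if $c$ tracks $f$ and $F\subseteq x$, then $c(F)\subseteq f(x)$.}
\end{equation}

\subsection{The $\pow\dashv\pt$ adjunction}

For $X$ in $\Kent$, let $\pow(X)$ be the generic convergence space on the ground powerset of $X$ in which $G\to\dot x$ if and only if $\F\subseteq G\subseteq\dot x$ for some ground filter $\F\to x$. If $G$ converges to $\dot x$ and to $\dot y$, then $\dot x\cap\dot y$ converges to $x$ and to $y$, so $x=y$. A continuous map $f$ gives a morphism $\pow(f)$, tracked by $G\mapsto\{S\mid f^{-1}(S)\in G\}$.

Conversely, let $A$ be a generic convergence space on $I$. Call two ground subsets of $I$ equivalent if it is valid that they converge to the same limit, and let $\pt A$ be the set of classes of this partial equivalence relation. For $b\in\pt A$, let $\hat b:=\bigcup b$. By (T2) and (\ref{eq:conv}), every ground set between a member of $b$ and $\hat b$ belongs to $b$. Imitating \cite{GM}, we put
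\[
i^\bullet:=\{b\in\pt A\mid i\in\hat b\},\qquad \F^\circ:=\{i\in I\mid i^\bullet\in\F\},
\]
and we let a filter $\F$ of subsets of $\pt A$ converge to $b$ if and only if $\F^\circ$ includes some member of $b$. Since $\dot b^\circ=\hat b$, this is a Kent convergence. It is $T_0$: if $F\in b$ and $F'\in b'$ are both included in $\hat b\cap\hat b'$, then $F\cup F'$ belongs to both $b$ and $b'$.

\begin{prop}\label{prop:pt}
The functor $\pow\colon\Kent\to\GConv$ is fully faithful, and has $\pt$ as a right adjoint.
\end{prop}
\begin{proof}
Let $c$ track a morphism $\pow(X)\to A$, and let $f(x)\in\pt A$ be the class of $c(\dot x)$. To check that $f$ is continuous, consider $\F\to x$, where we may assume that $\F\subseteq\dot x$. Then $c(\F)$ belongs to $f(x)$. Each $i\in c(\F)$ is in $c(s)$ for some finite $s\subseteq\F$. For $y\in\bigcap s$ we have $i\in c(\dot y)$, hence $f(y)\in i^\bullet$. Therefore $c(\F)\subseteq f[\F]^\circ$, and $f[\F]\to f(x)$.

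Conversely, let $f\colon X\to\pt A$ be continuous, and let $c(G):=\{i\mid f^{-1}(i^\bullet)\in G\}$. If $\F\to x$ and $\F\subseteq G\subseteq\dot x$, then $f[\F]^\circ\subseteq c(G)\subseteq\widehat{f(x)}$. By (\ref{eq:conv}), $c(G)$ converges to the limit of $\widehat{f(x)}$, so $c$ tracks a morphism. By (T2), a morphism from $\pow(X)$ is determined by its values at the individual $\dot x$. Hence the two constructions are mutually inverse, and they are natural in $X$.

Finally, convergence of ground sets in $\pow(X)$ is valid exactly when it is true. Thus $\pt\pow(X)$ can be identified with the set $X$, and then $\hat x=\dot x$, $S^\bullet=S$ and $\G^\circ=\G$. The Kent axiom shows that we recover the convergence of $X$, so the unit is an isomorphism.
\end{proof}

\subsection{Locales}

For a locale $X$, let $JX$ be the generic convergence space on $\Op X$ in which $F\to p$ if and only if $F=p$ and $p$ is a generic point of $X$. A map of locales $f$ gives a morphism $Jf$, tracked by $p\mapsto\{v\mid f^{-1}(v)\in p\}$.

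\begin{prop}\label{prop:J}
The functor $J\colon\Loc\to\GConv$ is fully faithful, and has a left adjoint $\Lambda$. Moreover, $\pt JX$ is the usual topological space of points of $X$.
\end{prop}
\begin{proof}
Let $A$ be a generic convergence space on $I$. For a ground upwards-closed subset $u$ of $\Fin(I)$, write $F\models u$ if some member of $u$ is included in $F$. Call $u$ \emph{open} if it is valid that $F\models u\Leftrightarrow x\models u$ whenever $F\to x$. By (T2), the open sets form a subframe of the frame of upwards-closed sets. By (T2) again, being validly satisfied by the same generic points is a congruence on that subframe. Let $\Op\Lambda A$ be the quotient.

Up to its action, an operator $c\subseteq\Fin(I)\times\Op Y$ is a family $(u_v)_{v\in\Op Y}$ of upwards-closed sets, with $v\in c(F)$ if and only if $F\models u_v$. It tracks a morphism $A\to JY$ if and only if $c(F)=c(x)$ whenever $F\to x$, and each $c(x)$ is a generic point of $Y$. The first condition says that every $u_v$ is open. The second says that $v\mapsto u_v$ induces a frame morphism $\Op Y\to\Op\Lambda A$. Two operators give the same morphism exactly when they give the same frame morphism. This establishes $\Lambda\dashv J$.

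For $A=JX$, the counit is the frame morphism that maps $v\in\Op X$ to the class of $\{s\mid v\in s\}$. It is injective by Lemma~\ref{lem:RS} and consistency. It is surjective, because $p\models u$ if and only if $\bigvee_{s\in u}\bigwedge s\in p$. Hence $J$ is fully faithful.

The ground sets that validly converge in $JX$ are the completely prime filters on $\Op X$, and the sets $v^\bullet$ are the usual open sets of points. This gives the last claim.
\end{proof}

It follows that $\Lambda\pow$ sends a $T_0$ topological space to its locale of open sets. The composite of the adjunctions (\ref{eq:adj}) thus extends Stone duality.

\section{Limits, Colimits, and Function Spaces}\label{sec:closed}

We identify generic subsets of a disjoint union with families of generic subsets.

\begin{prop}\label{prop:limits}
$\GConv$ has finite limits and finite coproducts. If $\Th$ is infinitary, it has all small limits and coproducts.
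\end{prop}
\begin{proof}
Let $A_k$ be a generic convergence space on $I_k$, for $k\in K$. The product lives on $\coprod_k I_k$, with $(F_k)_k\to(x_k)_k$ if and only if $\bigwedge_k(F_k\to x_k)$. The projections are operators, and operators $c_k$ with a common domain are paired by $F\mapsto(c_k(F))_k$.

The coproduct lives on $K\sqcup\coprod_kI_k$. Its convergences are $\{k\}\cup F\to\{k\}\cup x$, where $k\in K$ and $F\to x$ in $A_k$. The injections are tracked by $F\mapsto\{k\}\cup F$, and operators $c_k$ with a common codomain are copaired by $\{(\{k\}\cup s,j)\mid k\in K,\ (s,j)\in c_k\}$. Both definitions are finitary if $K$ is finite.

The equalizer of $f,g\colon A\to B$ is obtained by keeping those convergences $F\to x$ of $A$ for which $f(x)=g(x)$. In all three cases the mediating morphism is unique, since its action on generic points is prescribed.
\end{proof}

\begin{prop}\label{prop:lccc}
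$\GConv$ is locally Cartesian closed.
\end{prop}
\begin{proof}
Let $f\colon A\to B$ and $\pi\colon C\to A$ be morphisms, where $A$, $B$, $C$ live on $I_A$, $I_B$, $I_C$. We build the dependent product $\Pi$ on $I_B\sqcup(\Fin(I_A)\times I_C)$. For a generic point $y$ of $B$, let $A_y$ be the fiber of $f$ over $y$. For a section $\sigma$ of $\pi$ over $A_y$, let
\[
\gamma(\sigma):=\{(s,k)\mid k\in\sigma(x)\text{ for every $x$ in $A_y$ such that }s\subseteq x\}.
\]
We declare that $(G,c)\to(y,\gamma(\sigma))$ if $G\to y$ and the generic set $c$ tracks the section $\sigma$ over $A_y$. Since $\sigma$ is definable from $c$ and $y$, this is a formula, and $\gamma(\sigma)$ exists by comprehension.

We check (\ref{eq:conv}). By (\ref{eq:below}), $c\subseteq\gamma(\sigma)$. If $c\subseteq d\subseteq\gamma(\sigma)$ and $F\to x$ with $x$ in $A_y$, then $c(F)\subseteq d(F)\subseteq\sigma(x)$, so $d$ tracks $\sigma$ too. In particular $\gamma(\sigma)$ determines $\sigma$, and the generic points of $\Pi$ can be equated with the pairs $(y,\sigma)$, where $\sigma$ is a section over $A_y$ that has a generic tracker.

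The projection $\Pi\to B$ is tracked by $(G,c)\mapsto G$. Evaluation $A\times_B\Pi\to C$ is tracked by the operator $(F,G,c)\mapsto c(F)$. Now let $D\to B$ be tracked by $e$, and let $g\colon A\times_BD\to C$ be a morphism over $A$, tracked by $h$. Put $c_H:=\{(s,k)\mid k\in h(s,H)\}$, so that $c_H(F)=h(F,H)$. If $H\to z$ in $D$, then $c_H$ tracks the section $g(-,z)$. The operator $H\mapsto(e(H),c_H)$ therefore tracks a transpose of $g$. The transpose is unique, since a generic point of $\Pi$ is determined by $y$ and $\sigma$.
\end{proof}

\begin{prop}\label{prop:coeq}
$\GConv$ has coequalizers.
\end{prop}
\begin{proof}
Let $f,g\colon C\to A$, with $A$ on $I$. Call an equivalence relation $\sim$ on the generic points of $A$ \emph{saturated} if it obeys the following two rules.
\begin{enumerate}
\item $f(z)\sim g(z)$ for every generic point $z$ of $C$.
\item Let $F\to x$ and $F'\to x'$. If every finite subset of $F$ is included in a generic point equivalent to $x'$, and every finite subset of $F'$ is included in one equivalent to $x$, then $x\sim x'$.
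\end{enumerate}

We cannot quantify over relations between generic points, so the least saturated relation needs a definition. A \emph{fragment} consists of countably many convergent subsets of $I$, and countably many generic points $z$ of $C$ such that $f(z)$ and $g(z)$ are among the limits of those subsets. A relation on these limits is coded by a generic subset of $\nat\times\nat$. Call it saturated if it is an equivalence relation obeying the instances of (1) and (2) whose data lie in the fragment. Let $x\sim x'$ if, in some fragment, all saturated relations relate $x$ to $x'$.

Saturated relations restrict to smaller fragments, so a fragment that witnesses $x\sim x'$ may be enlarged. Every instance of the rules, or of the laws of equivalence relations, has countably many premises. By choice, its data and the fragments that witness its premises fit in a single fragment. Hence $\sim$ is saturated. By comprehension, any definable saturated relation restricts to every fragment, and so contains $\sim$.

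The coequalizer $Q$ lives on $\Fin(I)$. Let $\overline x$ be the set of finite subsets of generic points equivalent to $x$. We let $G\to\overline x$ whenever $\Fin(F)\subseteq G\subseteq\overline x$ and $F\to x$. Rule (2) says that if this holds for $(F,x)$ and for $(F',x')$, then $x\sim x'$. Hence $Q$ is a generic convergence space, whose generic points are the classes of $\sim$. The quotient map is tracked by $F\mapsto\Fin(F)$.

Let $h\colon A\to B$ be tracked by $c$, with $hf=hg$. We claim that its kernel is saturated. In the situation of rule (2), (\ref{eq:below}) gives $c(F)\subseteq h(x')$ and $c(F')\subseteq h(x)$. Then $c(F)\cup c(F')$ converges to both $h(x)$ and $h(x')$, which proves the claim. It follows that $h$ factors uniquely through the generic points of $Q$. The factorization is tracked by $G\mapsto\bigcup_{s\in G}c(s)$, because this set lies between $c(F)$ and $h(x)$ when $\Fin(F)\subseteq G\subseteq\overline x$.
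\end{proof}

Together with Propositions~\ref{prop:ev}, \ref{prop:pt} and~\ref{prop:J}, this gives the following.

\begin{thm}\label{thm:zfc}
For every collapse theory $\Th$, the category $\GConv_\Th$ is locally small and locally Cartesian closed, and has finite limits and colimits. It contains $\Loc$ as a full reflective subcategory and $\Kent$ as a full coreflective subcategory. If $\Th$ is infinitary, it is complete and cocomplete. In particular, ZFC proves that the definable category $\GConv_{\Tev}$ has all these properties. \qed
\end{thm}

The only axiom of a quasitopos that is missing is the subobject classifier, and Corollary~\ref{cor:obstruction} shows that it has to be.

\section{Density}\label{sec:density}

A full subcategory $\Loc$ of $\cate$ is \emph{dense} if every natural transformation from $\cate(-,A)$ to $\cate(-,B)$, both restricted to $\Loc$, comes from a unique morphism $A\to B$. It is \emph{separating} if it has the uniqueness part of this property.

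For $\Loc$ to be dense in $\GConv$, anything that can happen to a generic point should happen along some locale. A map $z\colon W\to2^I$ defines an operator $w\mapsto z(w):=\{i\mid z^{-1}[i]\in w\}$.

\begin{defn}[Witnesses]
A collapse theory \emph{has witnesses} if, for every formula $\varphi(x)$ about one generic subset $x$ of $I$ such that $\forall x\,\neg\varphi(x)$ is not valid, there are a non-trivial locale $W$ and a map $z\colon W\to2^I$ such that, validly, $\varphi(z(w))$ holds for all generic points $w$ of $W$.
\end{defn}

Since $W$ has generic points, such a theory is \emph{complete}: it contains every sentence or its negation.

For the rest of this section, $\Th$ has witnesses, $A$ and $B$ are generic convergence spaces on $I$ and $I'$, and $\tau$ is a natural transformation, sending each $x\colon JZ\to A$ to $\tau_x\colon JZ\to B$. As all ground sets are countable inside $\Th$, we can replace filters by sequences. The argument is modelled on those used for countably based limit spaces \cite{Hyl79,Sch}. Say that a sequence of generic points $x_n$ \emph{tends to} $x$ if its \emph{trace}
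\[
\{i\in x\mid i\in x_n\text{ for all but finitely many }n\}
\]
converges to $x$.

\begin{lem}\label{lem:seq}
For every $x\colon JZ\to A$, the following is valid. If $p_n$, $n\leq\infty$, are generic points of $Z$ and $x(p_n)$ tends to $x(p_\infty)$, then $\tau_x(p_n)$ tends to $\tau_x(p_\infty)$.
\end{lem}
\begin{proof}
Assume not. We apply the witness property to a counterexample, coded together with the set
\[
D:=\{(i,m)\in I\times\nat\mid i\in x(p_n)\text{ whenever }m\leq n\leq\infty\}.
\]
We obtain a non-trivial locale $W$, and operators $p_n(-)$ and $D(-)$ that give a counterexample at every generic point $w$ of $W$. Each $p_n$ is then a morphism $JW\to JZ$.

Let $\nat_\infty$ be the one-point compactification of $\nat$. Its generic points are its ordinary points, because it is partitioned by $\{0\},\ldots,\{m-1\},[m,\infty]$ for each $m$, and every open set that omits $\infty$ is a union of singletons. Since $J$ is a right adjoint, $J(W\times\nat_\infty)\cong JW\times J\nat_\infty$.

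We claim that $y(w,n):=x(p_n(w))$ is a morphism from this product to $A$. Let $e$ track $x$, and send $(w,n)$ to the set
\[
\{i\mid (i,m)\in D(w)\text{ for some }m\leq n\}\ \cup\ \{i\mid n<\infty\text{ and }i\in e(p_n(w))\}.
\]
This is an operator: for $m\in\nat$, the conditions $m\leq n$ and $m=n$ say that $[m,\infty]$ and $\{m\}$ belong to the generic point $n$. For finite $n$, its value lies between $e(p_n(w))$ and $x(p_n(w))$. For $n=\infty$, its value is the trace. In both cases it converges to $y(w,n)$, as claimed.

By naturality, $\tau_y(w,n)=\tau_x(p_n(w))$ for every $n\leq\infty$. Let $d$ track $\tau_y$. Membership of $j$ in $d(w,\infty)$ depends on finitely many neighborhoods of $\infty$, so it implies that $j\in d(w,n)\subseteq\tau_y(w,n)$ for almost all $n$. The trace of the sequence $\tau_y(w,n)$ therefore lies between $d(w,\infty)$ and $\tau_y(w,\infty)$, and converges to the latter. Hence no $w$ gives a counterexample, although $W$ has generic points.
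\end{proof}

\begin{prop}\label{prop:dense}
If $\Th$ has witnesses, then $\Loc$ is dense in $\GConv_\Th$.
\end{prop}
\begin{proof}
Let $c$ be the ground set of pairs $(s,j)\in\Fin(I)\times I'$ such that, for every locale $Z$ and every $x\colon JZ\to A$, it is valid that $s\subseteq x(p)$ implies $j\in\tau_x(p)$. We claim that for every such $x$, validly,
\begin{equation}\label{eq:claim}
F\to x(p)\quad\text{implies}\quad c(F)\to\tau_x(p).
\end{equation}

For each $(s,j)\notin c$, choose $x_{s,j}\colon JZ_{s,j}\to A$ that violates the defining condition. These morphisms and $x$ can be glued into a single morphism on the coproduct of their domains in $\Loc$. Indeed, a generic point of a coproduct of locales lies in exactly one summand, so the trackers can be copaired as in Proposition~\ref{prop:limits}. By naturality, it is enough to prove (\ref{eq:claim}) for the glued morphism. Using completeness and (T2), we may therefore assume the following to be valid: for every $(s,j)\notin c$, there is a generic point $q$ of $Z$ such that $s\subseteq x(q)$ and $j\notin\tau_x(q)$.

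We now argue inside $\Th$. Let $F\to x(p)$. Since $F\subseteq x(p)$, the definition of $c$ gives $c(F)\subseteq\tau_x(p)$. Write $F$ as an increasing union of finite sets $s_n$, and list $I'$ as $j_0,j_1,\ldots$, each element infinitely often. If $(s_n,j_n)\in c$, let $p_n:=p$. Otherwise, choose $p_n$ such that $s_n\subseteq x(p_n)$ and $j_n\notin\tau_x(p_n)$. The trace of the sequence $x(p_n)$ includes $F$, so this sequence tends to $x(p)$. By Lemma~\ref{lem:seq}, the trace $G$ of the sequence $\tau_x(p_n)$ converges to $\tau_x(p)$. For $j\in G$, there is an $n$ such that $j_n=j$ and $j\in\tau_x(p_n)$. Then $(s_n,j)\in c$, so $j\in c(F)$. We have shown that $G\subseteq c(F)\subseteq\tau_x(p)$, and (\ref{eq:claim}) follows.

If $c$ did not validly track a map, the witness property would give a non-trivial $W$ and operators $F(-)$, $F'(-)$, $x(-)$ such that $F(w)$ and $F'(w)$ converge to $x(w)$, while their images under $c$ have no common limit. Then $x$ would be a morphism $JW\to A$ contradicting (\ref{eq:claim}). So $c$ tracks a morphism $f\colon A\to B$, and $f\circ x=\tau_x$ for all $x$, by (\ref{eq:claim}). Finally, if $f'\neq f$, the witness property gives a non-trivial $W$ and a morphism $x\colon JW\to A$ such that $f'(x(w))\neq f(x(w))$ for all $w$. Hence $f$ is unique.
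\end{proof}

\section{Function Spaces and Truth}\label{sec:truth}

\subsection{The forcing relation}

There is a natural candidate for a theory with witnesses, namely Kripke--Joyal semantics over $\Loc$ itself. For a finite list $\Gamma$ of variables, let $X_\Gamma$ be the product with a factor $K$ for each variable over $K$, and a factor $2^K$ for each variable over generic subsets of $K$. An atomic formula with variables in $\Gamma$ defines a complemented open of $X_\Gamma$.

A \emph{sieve} on a locale $X$ is a class of maps into $X$ that is closed under precomposition. For sieves $S$ on $X$ and $S'$ on $X\times Y$, let
\begin{align*}
\neg S&:=\{a\colon Z\to X\mid\text{if $b\colon W\to Z$ and $ab\in S$, then $W$ is trivial}\},\\
\forall_YS'&:=\{a\colon Z\to X\mid a\times\id_Y\in S'\}.
\end{align*}

\begin{defn}[Forcing relation]\label{def:forcing}
The finitary (resp., infinitary) \emph{forcing relation} is a class that assigns to each formula $\varphi$ of that language, with free variables in $\Gamma$, a sieve $\sem\varphi$ on $X_\Gamma$. For atomic $\varphi$, it consists of the maps that factor through the corresponding open, and otherwise
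\[
\sem{\neg\varphi}=\neg\sem\varphi,\qquad
\sem{\textstyle\bigwedge_k\varphi_k}=\textstyle\bigcap_k\sem{\varphi_k},\qquad
\sem{\forall y\,\varphi}=\forall_Y\sem\varphi.
\]
We say that $a$ \emph{forces} $\varphi$ if $a\in\sem\varphi$.
\end{defn}

By induction, there is at most one such class. Its existence is not automatic: the clause for $\neg$ quantifies over all locales, so this is a recursion whose stages are proper classes.

\begin{prop}\label{prop:KJ}
If the finitary (resp., infinitary) forcing relation exists, then the sentences forced by the one-point locale form a collapse theory with witnesses.
\end{prop}
\begin{proof}
The clauses are those of Kripke semantics for $\neg$, $\bigwedge$ and $\forall$ over the non-trivial locales (see \cite[VI.7]{MM}). Atomic formulae satisfy $\neg\neg\sem\varphi=\sem\varphi$: a map that does not factor through an open meets its closed complement in a non-trivial locale. This law is inherited through $\neg$, $\bigwedge$ and $\forall$. Classical logic is therefore sound, and (T1) follows.

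The same law shows that $a\colon Z\to X_\Gamma$ forces $\varphi$ as soon as its restrictions to the members of an open cover do. Since $K$ is covered by its singletons, (T2) follows. We also note this consequence of the clauses:
\begin{itemize}
\item[$(*)$] Suppose that, for each $k$, $ab$ forces $\varphi(k)$ exactly when $b$ factors through an open $u_k$ of $Z$. Then $ab$ forces $\exists k\,\varphi(k)$ exactly when $b$ factors through $\bigvee_ku_k$.
\end{itemize}
Indeed, both conditions say that $b$ misses the closed complement of $\bigvee_ku_k$. For every non-trivial $Z$, the locale $Z\times\Sigma_K$ is non-trivial, and by $(*)$ it forces the graph of $e$ to be a surjection onto $K$. This gives (T4).

We turn to choice. Let $Z$ be non-trivial, and let $a\colon Z\to X_\Gamma$ force $\forall k\,\exists x\,\varphi(k,x)$, where $x\subseteq I$. It is enough to find a non-trivial $W$ over $Z$, with maps $x_k\colon W\to2^I$ that force $\varphi(k,x_k)$ for every $k$. Replacing $Z$ by its smallest dense sublocale, we may assume that $\Op Z$ is Boolean. Then every sublocale of $Z$ is open. Fix $k$. Every non-trivial open of $Z$ contains the image of a non-trivial locale equipped with a map $x$ that forces $\varphi(k,x)$. A maximal disjoint family of such images covers $Z$. Taking a coproduct, we obtain a surjection $f_k\colon W_k\to Z$ and a map $x_k\colon W_k\to2^I$ that forces $\varphi(k,x_k)$.

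Let $W$ be the fiber product of all the $W_k$ over $Z$. To see that it is non-trivial, we collapse a large enough cardinal and pick a generic point $p$ of $Z$. Let $Q_k$ be the set of opens of $W_k$ whose image belongs to $p$. It contains $\top$, and it satisfies the hypothesis of Lemma~\ref{lem:RS} because images preserve joins. The lemma gives a generic point $p_k$ of $W_k$ with $f_k(p_k)\subseteq p$. Both sides are ultrafilters, so they are equal. Hence $(p_k)_k$ is a generic point of $W$. This proves choice. Comprehension follows, by choosing for each $k$ the subset of a singleton that is non-empty if and only if $\varphi(k)$.

Finally, assume that $\forall x\,\neg\varphi(x)$ is not valid. Then some $z\colon W\to2^I$ with $W$ non-trivial forces $\varphi$. Let $w\colon Z\to2^{\Op W}$ force that $w$ is a generic point of $W$. By $(*)$, $u\mapsto w^{-1}[u]$ is a frame morphism, so it defines a map $t\colon Z\to W$. The generic subset $z(w)$ is then interpreted by $zt$, which forces $\varphi$. Hence $z$ is a witness.
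\end{proof}

\subsection{Recovering the forcing relation}

A Cartesian closed extension of $\Loc$ lets us code sieves by sets, and that is all that the recursion of Definition~\ref{def:forcing} needs.

\begin{lem}\label{lem:stock}
Assume that a class assigns to each member $\gamma$ of a class $C$ a sieve $S_\gamma$ on some $X_\Gamma$. Assume that these sieves include those of the atomic formulae, and are closed under $\neg$, under $\forall$, and under finite (resp., small) intersections. Then the finitary (resp., infinitary) forcing relation exists.
\end{lem}
\begin{proof}
A \emph{labelling} of $\varphi$ assigns members of $C$ to the occurrences of its subformulae, in such a way that their sieves obey the clauses of Definition~\ref{def:forcing}. A labelling is a set, and being one is expressed without class quantifiers. By induction, every formula has a labelling (we use collection and choice at infinite conjunctions), and any two labellings give the same sieves. Let $\sem\varphi$ be the sieve at the root.
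\end{proof}

\begin{prop}\label{prop:separating}
Let $\cate$ be a Cartesian closed category with finite (resp., small) limits. Assume that $\Loc$ is a separating full subcategory of $\cate$, and that the inclusion preserves finite products. Then the finitary (resp., infinitary) forcing relation exists.
\end{prop}
\begin{proof}
For a monomorphism $m\colon A\to X$ of $\cate$, where $X=X_\Gamma$, let $S_m$ consist of the maps of locales that factor through $m$. We apply Lemma~\ref{lem:stock}. An atomic sieve comes from an equalizer of two maps $X\to\Sierp$, and intersections of sieves come from intersections of subobjects. For $m\colon A\to X\times Y$, the sieve $\forall_YS_m$ comes from the pullback of $m^Y$ along the unit $X\to(X\times Y)^Y$.

For negation, we use the fact that $X$ is regular, so that its diagonal is closed. Let $\chi\colon X\times X\to\Sierp$ classify the complement of the diagonal. Let $m'$ be the equalizer of the transposes $X\to\Sierp^A$ of $\chi\circ(\id\times m)$ and of $\top$. Since $\Loc$ is separating, $a\colon Z\to X$ factors through $m'$ if and only if $(ab,a')$ misses the diagonal, for all $b\colon W\to Z$ and all $a'\colon W\to X$ in $S_m$.

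If that holds and $ab\in S_m$, then taking $a'=ab$ shows that $W$ is trivial; so $a\in\neg S_m$. Conversely, let $a\in\neg S_m$, and consider $b$ and $a'$ as above. The restriction of $ab$ to the equalizer of $ab$ and $a'$ in $\Loc$ belongs to $S_m$, so that equalizer is trivial. Hence $S_{m'}=\neg S_m$.
\end{proof}

When $\Loc$ is dense, we can dispense with equalizers altogether. The next proof adapts two classical facts on the Kleene--Kreisel continuous functionals, the density theorem and Kreisel's representation of projective sets \cite{Kre,Nor}.

\begin{prop}\label{prop:kreisel}
If $\Loc$ is a dense full subcategory of a Cartesian closed category $\cate$, then the finitary forcing relation exists.
\end{prop}
\begin{proof}
By density, the inclusion preserves products, as well as the exponentials that exist in $\Loc$. Call an object $T$ \emph{approximable} if it has a global point, and if there are a set $M$ and a morphism $\pi\colon2^M\times T\to T$ such that $\pi_M=\id$, and such that $\pi_\lambda$ factors through a finite discrete locale for every finite $\lambda\subseteq M$.

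A non-empty set $K$ is approximable: take $M=K$, fix $k_0\in K$, and let $\pi(\lambda,k)$ be $k$ if $k\in\lambda$, and $k_0$ otherwise. If $T$ and $T'$ are approximable, so are $T\times T'$ and ${T'}^T$, using $M\sqcup M'$. In the second case we send $f$ to $\pi'_{\lambda'}\circ f\circ\pi_\lambda$, and this factors through an exponential of finite sets when $\lambda$ and $\lambda'$ are finite. In particular, the cubes $2^K$ are approximable.

For approximable $T$, choose a factorization of $\pi_\lambda$ for each finite $\lambda$, and let $\Delta$ be the non-empty set of global points of $T$ that come from these finite locales. We claim:
\begin{itemize}
\item[$(**)$] If $Z$ is a locale and $g\colon Z\times T\to2$ is true on $Z\times\{t\}$ for every $t\in\Delta$, then $g$ is constantly true.
\end{itemize}
It is enough to test this on a morphism $(b,t)\colon W\to Z\times T$ from a locale. The map $(\lambda,w)\mapsto g(b(w),\pi(\lambda,t(w)))$ from $2^M\times W$ to $2$ is true on $\{\lambda\}\times W$ for every finite $\lambda$. Every non-trivial open rectangle meets one of these sublocales, so the map is true everywhere. Taking $\lambda=M$ proves $(**)$.

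Now let $X=X_\Gamma$, let $T$ be approximable, and let $r=(r_d)_{d\in D}$ be a non-empty family of morphisms $X\times T\to2$. Let $S_r$ be the sieve of maps $a\colon Z\to X$ such that, for every morphism $(b,t)\colon W\to Z\times T$ from a locale, the complemented opens $r_d(ab,t)$, $d\in D$, cover $W$. One should read it as $\forall t\,\exists d\;r_d(x,t)$. We apply Lemma~\ref{lem:stock} to these sieves. Atomic formulae are obtained with $T=1$ and $D$ a singleton. For $\forall_Y$ we replace $T$ by $Y\times T$. For a binary intersection we use $T\times T'$ and the family $(r_d\wedge r'_{d'})$, which works since $T$ and $T'$ have global points.

It remains to treat negation. A locale that maps to $D$ splits into opens indexed by $D$, so by density the $r_d$ combine into a morphism $r\colon X\times T\times D\to2$. Define $r'_t\colon X\times D^T\to2$, for $t\in\Delta$, by
\[
r'_t(x,f):=\neg r(x,t,f(t)).
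\]
Passing to the closed complement of a join, we see that $a\notin S_{r'}$ if and only if there are a non-trivial locale $W$ and a morphism $(b,f)\colon W\to Z\times D^T$ such that
\begin{equation}\label{eq:skolem}
r(ab,t,f(t))\text{ is true for every }t\in\Delta.
\end{equation}
We show that this is equivalent to $a\notin\neg S_r$.

If (\ref{eq:skolem}) holds, then $r(ab,t,f(t))$ is true on all of $W\times T$, by $(**)$. Hence $ab\in S_r$, and $a\notin\neg S_r$.

Conversely, assume that $ab_0\in S_r$, where $b_0\colon W_0\to Z$ and $W_0$ is non-trivial. Let $W:=W_0\times\Sigma_D$, which is non-trivial. Let $b\colon W\to Z$ and $e_n\colon W\to D$, $n\in\nat$, be the evident maps. Given a locale $W'$ and a morphism $W'\to W\times T$, the complemented opens $u_n:=r(ab,t,e_n)$ cover $W'$, because the opens $r_d(ab,t)$ do and $e$ is surjective. Define a map $W'\to D$ to be $e_n$ on $u_n\wedge\neg(u_0\vee\cdots\vee u_{n-1})$. This is natural in $W'$. By density it comes from a morphism $W\times T\to D$, whose transpose $f$ satisfies (\ref{eq:skolem}). Therefore $S_{r'}=\neg S_r$.
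\end{proof}

\begin{thm}\label{thm:equiv}
The following are equivalent:
\begin{enumerate}
\item $\Loc$ is a dense full subcategory of some Cartesian closed category;
\item $\Loc$ is a separating full subcategory of some Cartesian closed category with finite limits, and the inclusion preserves finite products;
\item the finitary forcing relation exists;
\item $\Loc$ is dense in $\GConv_\Th$ for some finitary collapse theory $\Th$.
\end{enumerate}
Conditions (2), (3) and (4) remain equivalent to each other when finite limits are replaced by small limits, and ``finitary'' by ``infinitary''.
\end{thm}
\begin{proof}
Each of (1) and (2) implies (3), by Propositions~\ref{prop:kreisel} and~\ref{prop:separating}. Condition (3) implies (4) by Propositions~\ref{prop:KJ} and~\ref{prop:dense}. Condition (4) implies (1) and (2) by Theorem~\ref{thm:zfc}. Except for Proposition~\ref{prop:kreisel}, all these results also cover the infinitary case.
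\end{proof}

\section{Independence}\label{sec:indep}

We first show that the forcing relation computes truth in the constructible universe $L$. A \emph{satisfaction class} for $L$ is a class of formulae of set theory, with parameters from $L$, that obeys Tarski's clauses for truth in $(L,\in)$.

\begin{prop}\label{prop:L}
If some finitary collapse theory has witnesses, then $L$ has a satisfaction class.
\end{prop}
\begin{proof}
Fix a sentence $\theta$ that holds in arbitrarily large $L_\alpha$, and whose transitive models are all infinite levels $L_\alpha$ \cite[Chapter~13]{Jech}. A \emph{code} is a generic relation $e\subseteq\nat\times\nat$ that is extensional, satisfies $\theta$, and has no generic infinite descending sequence. Given $L_\alpha\models\theta$ and $a\in L_\alpha$, say that $e$ \emph{represents} $(\alpha,a)$ if some generic isomorphism from $(\nat,e)$ onto $(L_\alpha,\in)$ maps $0$ to $a$. Such an $e$ exists by (T4), and is a code.

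A bisimulation between $e$ and $e'$ is a relation such that, for related $n$ and $n'$, every predecessor of either is related to some predecessor of the other. Write $e\equiv e'$ if some generic bisimulation relates $0$ to $0$, and $e\mathrel\varepsilon e'$ if one relates $0$ to an $e'$-predecessor of $0$. By $\in$-induction, the largest bisimulation between two transitive ground sets is the identity on their intersection. So if $e$ and $e'$ represent $(\alpha,a)$ and $(\alpha',a')$, then $e\equiv e'$ if and only if $a=a'$, and $e\mathrel\varepsilon e'$ if and only if $a\in a'$.

We claim the following, for every formula $\psi(e)$ with no other free variable.
\begin{itemize}
\item[$(\dagger)$] If it is valid that some code satisfies $\psi$, then there is a pair $(\alpha,a)$ for which it is valid that some representative of $(\alpha,a)$ satisfies $\psi$.
\end{itemize}
Take a witness $z\colon W\to2^{\nat\times\nat}$. Restricting to the smallest dense sublocale, we may assume that $\Op W$ is Boolean. Maps from $W$ to Cantor cubes are then the same thing as names for subsets in the Boolean-valued model $V^{\Op W}$. Let $\xi$ be a finitary formula without quantifiers over generic subsets. By induction on $\xi$, and since a generic point $w$ is an ultrafilter that respects ground joins, $\xi$ holds of the values of such maps at $w$ if and only if its Boolean value belongs to $w$.

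As non-trivial opens have generic points, it follows that $z$ is extensional and satisfies $\theta$ in $V^{\Op W}$. It is well-founded there too, since a name for a descending sequence on a non-trivial open would give a generic descending sequence at its generic points. The transitive collapse of $z$ in $V^{\Op W}$ is therefore a level of $L$. On some non-trivial open, we can decide that level $L_\alpha$ and the image $a$ of $0$, and pick a name for the isomorphism. At the generic points $w$ of that open, $z(w)$ represents $(\alpha,a)$ and satisfies $\psi$. This proves $(\dagger)$.

For a formula $\sigma$ of set theory, obtain $\sigma^*$ by letting the variables range over codes, and reading $=$ and $\in$ as $\equiv$ and $\varepsilon$. Call $\sigma(\vec a)$ \emph{true} if, for every choice of $\vec\alpha$, it is valid that $\sigma^*(\vec e)$ holds for all $e_i$ that represent $(\alpha_i,a_i)$. We show by induction that exactly one of $\sigma(\vec a)$ and $\neg\sigma(\vec a)$ is true, and that Tarski's clauses hold. They cannot both be true, since representatives exist. The atomic case was treated above, and the Boolean connectives are immediate.

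If $\sigma(b,\vec a)$ is true for some $b\in L$, then so is $\exists v\,\sigma(v,\vec a)$. Otherwise, $\neg\sigma(b,\vec a)$ is true for every $b$. If $\neg\exists v\,\sigma(v,\vec a)$ failed to be true, completeness would give $\vec\alpha$ such that, validly, some code $e$ satisfies $\sigma^*(e,\vec e)$ for some representatives $e_i$ of $(\alpha_i,a_i)$. By $(\dagger)$, $e$ could be taken to represent some $(\beta,b)$, a contradiction.
\end{proof}

In the opposite direction, we use the following theorem of Woodin \cite[Section~3.1]{Lar}. Assume that there is a proper class of Woodin cardinals. If $V[h]$ is a set-generic extension of $V$, and $V[g]$ is a set-generic extension of $V[h]$, then the models $L(\mathbb R)$ of $V[h]$ and of $V[g]$ satisfy the same statements with real parameters from $V[h]$.

\begin{prop}\label{prop:woodin}
If there is a proper class of Woodin cardinals, then $\Tev$ has witnesses.
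\end{prop}
\begin{proof}
Assume that $\forall x\,\neg\varphi(x)$ is not in $\Tev$. For some $\mu$, large enough that $\Col(\omega,\mu)$ makes $\varphi$ and its sorts hereditarily countable, some condition forces $\exists x\,\varphi(x)$. Let $\Op W$ be the regular open algebra below that condition, and let $z\colon W\to2^I$ be a name for a subset that satisfies $\varphi$.

Let $w$ be a generic point of $W$ in any set-generic extension $V[g]$. Then $w$ is a $V$-generic ultrafilter on $\Op W$, so $\varphi(z(w))$ holds in $V[w]$. There, $\varphi$ and $z(w)$ are coded by a real, and the truth of $\varphi(z(w))$ is a statement of $L(\mathbb R)$ about that real. By the intermediate model theorem \cite[Lemma~15.43]{Jech}, $V[g]$ is a set-generic extension of $V[w]$. Woodin's theorem now shows that $\varphi(z(w))$ holds in $V[g]$. Hence $z$ is a witness.
\end{proof}

\begin{thm}\label{thm:indep}
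The following hold.
\begin{enumerate}
\item If $\Loc$ is a dense full subcategory of a Cartesian closed category, then ZFC has a transitive model.
\item If $V=L$, then $\Loc$ is not a dense full subcategory of any Cartesian closed category definable with parameters. Nor does any definable category satisfy condition~(2) of Theorem~\ref{thm:equiv}.
\item If there is a proper class of Woodin cardinals, then $\Loc$ is dense and reflective in the definable, locally small, complete, cocomplete and locally Cartesian closed category $\GConv_{\Tev}$.
\item If $\kappa$ is inaccessible, then the locales of $V_\kappa$ are dense and reflective in a locally Cartesian closed category whose objects and hom-sets belong to $V_\kappa$, and which has all limits and colimits of size less than $\kappa$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Theorem~\ref{thm:equiv} and Propositions~\ref{prop:KJ} and~\ref{prop:L}, $L$ has a satisfaction class. Closing under witnesses of existential formulae, we find arbitrarily large $\alpha$ such that $L_\alpha$ is an elementary substructure of $L$ in the sense of that class. These levels show that the class contains all instances of separation and collection. Each of them is therefore a model of ZFC.

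(2) We take the classes to be the definable ones. The same three results would give a definable satisfaction class for $V$, contrary to Tarski's theorem on the undefinability of truth.

(3) Combine Propositions~\ref{prop:woodin} and~\ref{prop:dense} with Theorem~\ref{thm:zfc}.

(4) Our class theory holds when the sets are the elements of $V_\kappa$ and the classes are all its subsets. In that model the infinitary forcing relation exists, because Definition~\ref{def:forcing} is an ordinary recursion on sets when seen from $V$. We conclude by Theorems~\ref{thm:equiv} and~\ref{thm:zfc}.
\end{proof}

\begin{rem}
The exact hypothesis for density is condition~(3) of Theorem~\ref{thm:equiv}; we do not claim that Woodin cardinals are necessary. In ZFC alone, Theorem~\ref{thm:indep}~(2) shows that one cannot build a finitely complete Cartesian closed extension of $\Loc$, preserving products, whose objects are sets and whose morphisms are determined by their restrictions to locales. Heckmann's construction gives up the first of these two requirements, and Theorem~\ref{thm:zfc} gives up the second.
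\end{rem}

\end{document}
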